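\documentclass{amsart}

\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem*}{Theorem}

\newcommand{\rsl}{\mathfrak{sl}}
\newcommand{\sym}{\mathcal{H}}
\newcommand{\sks}{\mathcal{K}}
\newcommand{\wb}[1]{\overline{#1}}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Group gradings and the Jordan product]{Group gradings on simple Lie algebras of type A via the Jordan product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using only linear algebra, we describe the abelian group gradings on $\rsl_n(F)$, where $F$ is algebraically closed and $\chr F\nmid 2n$. This gives a short proof of a theorem of Bahturin, Kochetov and Montgomery, in its later, corrected form. We also prove the original form for odd $n$ and for $n\leq 6$, and show that it is false for all other $n$.
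\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Gradings on the associative algebra $R=M_n(F)$ over an algebraically closed field are well understood \cite{BSZ}, so it is natural to describe gradings on $L=\rsl_n(F)$ in terms of them. Bahturin and Zaicev \cite{BZA} took this approach in characteristic zero, and Bahturin, Kochetov and Montgomery \cite{BKM} in any characteristic $p\nmid 2n$. According to \cite[Theorem 2]{BKM}, a grading on $L$ by a finite abelian group either is restricted from $R$ (type I) or is built from a grading and an involution on $R$ (type II), and a grading by a $p$-group is restricted from an elementary grading on $R$.

This statement needs a correction. Its proof uses \cite[Proposition 6.4]{BZA}, to which Elduque \cite{Eld} found a counterexample, and the involution has to be replaced by an antiautomorphism. Bahturin and Kochetov \cite{BK} proved the corrected theorem. Their argument, also presented in \cite{EK}, is the simplest we know of. It requires the automorphisms of $L$, the derivations of $L$, and enough of the theory of affine group schemes to determine the automorphism group scheme from these. Another route is through functional identities \cite{BB,BBK}.

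The proof given here needs none of these. Up to a scalar, $L$ has at most one nonzero invariant commutative product, the traceless part of $xy+yx$. This product is therefore homogeneous with respect to any grading, and its degree determines the type. The $p$-torsion of the group requires no separate treatment. The only facts about $L$ that we take for granted are its simplicity and the formula for its Killing form.

The corrected theorem, including the assertion about $p$-groups, is Theorem \ref{main}. Section \ref{involutions} is not used in its proof. There we find exactly for which $n$ the original wording, with an involution, is true.

\section{Homogeneous products}\label{products}

Throughout, $n\geq 2$, $F$ is a field with $2n\neq 0$ in $F$, $R=M_n(F)$ and $L=\rsl_n(F)$. Thus $L$ is simple and $R=L\oplus FI$, where $I$ is the identity matrix. We denote by $G$ an abelian group, not necessarily finite, with identity element $1$.

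A bilinear map $\mu:L\times L\to R$ is called \emph{invariant} if
\begin{equation}\label{invariant}
[z,\mu(x,y)]=\mu([z,x],y)+\mu(x,[z,y])
\end{equation}
for all $x,y,z\in L$. Then (\ref{invariant}) holds for all $z\in R$, too. The maps $xy$, $yx$ and $\tr(xy)I$ are invariant, and hence so are
\[
x\circ y=xy+yx\qquad\mbox{and}\qquad x\bullet y=x\circ y-\tfrac{2}{n}\tr(xy)I.
\]
The product $\bullet$ is symmetric and takes values in $L$.

Now let $L=\bigoplus_{g\in G}L_g$ be a grading. A bilinear map $\mu:L\times L\to L$ is \emph{homogeneous of degree $g$} if $\mu(L_a,L_b)\subset L_{abg}$ for all $a,b\in G$. Any $\mu$ is a finite sum of homogeneous maps $\mu_g$: for $x\in L_a$ and $y\in L_b$, let $\mu_g(x,y)$ be the component of $\mu(x,y)$ in $L_{abg}$. If $\mu$ is symmetric, then so is each $\mu_g$. If $\mu$ is invariant, then so is each $\mu_g$, as we see by taking $x\in L_a$, $y\in L_b$, $z\in L_c$ in (\ref{invariant}) and comparing the components of degree $abcg$.

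We will also use the familiar orthogonality relation
\begin{equation}\label{trace}
\tr(xy)=0\qquad\mbox{if }x\in L_a,\ y\in L_b,\ ab\neq 1.
\end{equation}
Indeed, $2n\tr(xy)=\tr(\ad x\ad y)$, and the operator $\ad x\ad y$ maps each $L_g$ into a different component, $L_{abg}$, so its trace is zero.

\section{Invariant products on matrix algebras}\label{matrix}

The following theorem says how a grading on $L$ behaves under multiplication of matrices. Its conclusion can be read off from the known descriptions of gradings (cf.\ \cite{BB,BK}); our point is that it can be proved first, and directly.

\begin{theorem}\label{Jordan}
For any grading $L=\bigoplus_{g\in G}L_g$, there is $h\in G$ with $h^2=1$ such that the decomposition $R=\bigoplus_{g\in G}V_g$, where $V_h=L_h\oplus FI$ and $V_g=L_g$ for $g\neq h$, satisfies
\begin{equation}\label{rules}
[V_a,V_b]\subset V_{ab}\quad\mbox{and}\quad V_a\circ V_b\subset V_{abh}\qquad\mbox{for all }a,b\in G.
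\end{equation}
\end{theorem}

We need one lemma. In characteristic zero it is known from the study of flexible Lie-admissible algebras \cite{BO,OM}. We prove it by evaluating at a highest and a lowest weight vector, a classical device in representation theory (see e.g.\ \cite{PRV}).

\begin{lemma}\label{unique}
Every invariant bilinear map $\mu:L\times L\to R$ is a linear combination of $xy$, $yx$ and $\tr(xy)I$. If $\mu$ is symmetric and takes values in $L$, then it is a scalar multiple of $\bullet$.
\end{lemma}

\begin{proof}
Let $u=E_{1n}$ and $v=E_{n1}$. By (\ref{invariant}), the matrix $\mu(u,v)$ commutes with every diagonal $z$, since $\ad z$ has opposite eigenvalues on $u$ and $v$. It also commutes with $E_{ij}$ for $1<i,j<n$, since $u$ and $v$ do. Hence it is a linear combination of $E_{11}=uv$, $E_{nn}=vu$ and $I=\tr(uv)I$. Subtracting from $\mu$ the same combination of $xy$, $yx$ and $\tr(xy)I$, we may assume $\mu(u,v)=0$. We must show that then $\mu=0$.

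The subspace $Y=\{y\in L\mid\mu(u,y)=0\}$ contains $v$. It is stable under $\ad E_{ij}$ for $i<j$, because these $E_{ij}$ commute with $u$. Therefore $Y$ contains, in turn,
\begin{align*}
[E_{in},E_{n1}]&=E_{i1}&&(1<i<n),\\
[E_{1j},E_{i1}]&=\delta_{ij}E_{11}-E_{ij}&&(i,j>1),\\
[E_{1j},E_{11}-E_{jj}]&=-2E_{1j}&&(j>1).
\end{align*}
So $Y=L$. Now $\{x\in L\mid\mu(x,L)=0\}$ is an ideal of $L$ by (\ref{invariant}), and it contains $u$. As $L$ is simple, $\mu=0$.

For the second assertion, symmetrize $\mu(x,y)=\alpha xy+\beta yx+\gamma\tr(xy)I$ and project onto $L$ along $FI$. This gives $\mu(x,y)=\frac12(\alpha+\beta)\,x\bullet y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Jordan}]
We claim that $\bullet$ is homogeneous of some degree $h$ with $h^2=1$. If $n=2$, then $\bullet$ is zero and we take $h=1$. If $n\geq 3$, then $E_{12}\bullet E_{23}\neq 0$, so $\bullet$ has a nonzero homogeneous component, say of degree $h$. This component is symmetric and invariant, so by Lemma \ref{unique} it is a nonzero multiple of $\bullet$. Thus $\bullet$ is homogeneous of degree $h$.

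Projecting onto $L$ the identity $(x\circ y)\circ z-x\circ(y\circ z)=[y,[x,z]]$, valid in any associative algebra, we get
\[
(x\bullet y)\bullet z-x\bullet(y\bullet z)=[y,[x,z]]+\tfrac4n\bigl(\tr(yz)x-\tr(xy)z\bigr)\qquad(x,y,z\in L).
\]
At $(x,y,z)=(E_{12},E_{23},E_{31})$ the right side is $E_{33}-E_{22}\neq 0$. By trilinearity, it is also nonzero for some $x\in L_a$, $y\in L_b$, $z\in L_c$. For these elements the left side lies in $L_{abch^2}$, while the right side lies in $L_{abc}$ by (\ref{trace}). Hence $h^2=1$, as claimed.

For $x\in L_a$ and $y\in L_b$, the claim and (\ref{trace}) give $x\circ y=x\bullet y+\frac2n\tr(xy)I\in V_{abh}$. Also $I\circ V_b=V_b=V_{hbh}$. This proves the second inclusion in (\ref{rules}), and the first is clear because $I$ is central.
\end{proof}

In particular, we recover \cite[Corollary 2]{BKM}, which is the dual form of the theorem on Hopf actions in that paper.

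\begin{corollary}
If $G$ has no elements of order $2$, then any $G$-grading on the Lie algebra $R^{(-)}$ in which $I$ has degree $1$ is a grading on the associative algebra $R$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{Jordan} to the graded subalgebra $L=[R,R]$. Here $h=1$, so the $V_g$ are the given components of $R$. Now use (\ref{rules}) and $2xy=[x,y]+x\circ y$.
\end{proof}

\section{Gradings on $\rsl_n(F)$}\label{gradings}

From now on $F$ is algebraically closed. Antiautomorphisms, and in particular involutions, are $F$-linear. If a subspace $W\subset R$ is stable under an involution $*$, we write $\sks(W,*)$ and $\sym(W,*)$ for its skew and symmetric parts. The first two constructions below are those of \cite{BZA,BKM}, and the third is that of \cite{BK}.

\begin{enumerate}
\item[I\;:] Take a $G$-grading on $R$ and put $L_1=R_1\cap L$ and $L_g=R_g$ for $g\neq 1$.
\item[II\;:] Take a $G$-grading on $R$, an involution $*$ preserving its components, and $h\in G$ of order $2$. Put $L_h=\sks(R_h,*)\oplus(\sym(R_1,*)\cap L)$ and $L_g=\sks(R_g,*)\oplus\sym(R_{gh},*)$ for $g\neq h$.
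\item[II$'$:] Take $h\in G$ of order $2$, a character $\chi:G\to F^\times$ with $\chi(h)=-1$, a grading on $R$ by $\wb{G}=G/\langle h\rangle$, and an antiautomorphism $\vphi$ that preserves each $R_{\bar g}$ and whose square acts on it as the scalar $\chi(g)^2$. Put
\[
L_g=\{x\in R_{\bar g}\cap L\mid\vphi(x)=-\chi(g)x\}.
\]
\end{enumerate}

Construction II$'$ always yields a grading, since it splits each $R_{\bar g}\cap L$ into eigenspaces of the Lie automorphism $-\vphi$. It includes II: take $R_{\bar g}=R_g\oplus R_{gh}$ and $\vphi(x)=\chi(g)x^*$ for $x\in R_g$. Recall that a grading on $R$ is \emph{elementary} if, for some system of matrix units and some $g_1,\ldots,g_n\in G$, each $E_{ij}$ is homogeneous of degree $g_i^{-1}g_j$.

\begin{theorem}\label{main}
Suppose $F$ is algebraically closed and $\chr F\nmid 2n$. Then every grading on $\rsl_n(F)$ by an abelian group $G$ has type {\rm I} or {\rm II}$'$. If $\chr F=p>0$ and $G$ is a finite $p$-group, then the grading has type {\rm I} and comes from an elementary grading on $M_n(F)$.
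\end{theorem}

\begin{proof}
Take $h$ and $V_g$ as in Theorem \ref{Jordan}. Since $2xy=[x,y]+x\circ y$, we have $V_aV_b\subset V_{ab}+V_{abh}$. Hence the subspaces $R_{\bar g}=V_g+V_{gh}$ form a grading of the associative algebra $R$ by $G/\langle h\rangle$. If $h=1$, this says that our grading has type I.

Let $h\neq 1$. As $F^\times$ is divisible, there is a character $\chi$ of $G$ with $\chi(h)=-1$. Define a linear bijection $\vphi:R\to R$ by $\vphi(x)=-\chi(g)x$ for $x\in V_g$. For $x\in V_a$ and $y\in V_b$, (\ref{rules}) gives
\[
2\vphi(xy)=-\chi(ab)[x,y]+\chi(ab)\,x\circ y=2\chi(ab)yx=2\vphi(y)\vphi(x).
\]
So $\vphi$ is an antiautomorphism. By definition it preserves $R_{\bar g}$, its square acts there as $\chi(g)^2$, and its $(-\chi(g))$-eigenspace in $R_{\bar g}$ is $V_g$. Since $L_g=V_g\cap L$, the grading has type II$'$.

Finally, let $G$ be a finite $p$-group. Then $h=1$ because $p$ is odd, and it remains to recall why any $G$-grading on $R$ is elementary. The argument is standard (cf.\ \cite[Section 2]{Eld}). Let $W$ be a minimal nonzero graded left ideal of $R$. As an $R$-module, $W\cong(F^n)^k$ for some $k$, so the graded subalgebra $D=\End_R(W)$ of $\End_F(W)$ is isomorphic to $M_k(F)$. By minimality of $W$, the nonzero homogeneous elements of $D$ are invertible, and so $D_1=F$. For two such elements $c,d$, we therefore have $c^{|G|}\in F$ and $cdc^{-1}=\lambda d$ with $\lambda\in F$. It follows that $\lambda^{|G|}=1$, i.e., $\lambda=1$. Thus $D$ is commutative, $k=1$, and $R=\End_F(W)$ as a graded algebra. A homogeneous basis of $W$, with degrees $g_1^{-1},\ldots,g_n^{-1}$, provides the required matrix units.
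\end{proof}

\section{Involutions}\label{involutions}

In \cite[Theorem 2]{BKM}, type II stands in place of II$'$. We now determine when this is legitimate. The formula in the proof of (a) is the exchange formula of \cite{BZA,BKM}. The example in (c) is modelled on Elduque's counterexample \cite{Eld}, and the underlying obstruction also appears in \cite[Section 2]{BK}.

\begin{theorem}\label{range}
Suppose $F$ is algebraically closed and $\chr F\nmid 2n$.
\begin{enumerate}
\item[(a)] A grading on $L$ that is not of type {\rm I} has type {\rm II} if and only if some involution of $R$ preserves all its components.
\item[(b)] If $G$ has no elements of order $4$, or $n$ is odd, or $n\leq 6$, then every $G$-grading on $L$ has type {\rm I} or {\rm II}.
\item[(c)] If $n\geq 8$ is even, then $L$ has a grading by a finite abelian $2$-group that has neither type {\rm I} nor type {\rm II}.
\end{enumerate}
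\end{theorem}

We will use the Pauli matrices
\[
q_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
q_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
q_3=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
q_4=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
They are orthogonal and, up to sign, form a Klein four-group. The first three are symmetric and $q_4$ is skew. The four lines $Fq_k$ are the distinct joint eigenspaces of the conjugations by $q_1,\ldots,q_4$ on $M_2(F)$. Let $P_r$ be the set of $r$-fold Kronecker products of these matrices, with $P_0=\{1\}$. Note also that conjugation by a matrix $w$ commutes with the map $x\mapsto\Phi^{-1}x^T\Phi$ whenever $w^T\Phi w=\Phi$.

For the last two cases of (b), and only there, we quote a normal form for graded associative algebras. It is contained in \cite[Theorems 2.6 and 2.10]{BK}, after a permutation of indices.

\begin{theorem*}[Bahturin--Kochetov]
Let $F$ be algebraically closed, $\chr F\neq 2$, and let $M_n(F)$ be graded by an abelian group. Suppose an antiautomorphism $\vphi$ preserves all components and $\vphi^2$ is trivial on the identity component. Then $M_n(F)$ can be identified with $M_m(F)\otimes M_{2^r}(F)$ so that all $E_{ij}\otimes t$, $t\in P_r$, are homogeneous and $\vphi(x)=\Phi^{-1}x^T\Phi$, where $\Phi$ is block diagonal and each block has the form $t$ or $\left(\begin{smallmatrix}0&t\\ \lambda t&0\end{smallmatrix}\right)$ for some $t\in P_r$, $\lambda\in F^\times$.
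\end{theorem*}

\begin{proof}[Proof of Theorem \ref{range}]
(a) The involution in construction II clearly preserves each $L_g$. Conversely, suppose $*$ preserves each $L_g$, and hence each $V_g$ of Theorem \ref{Jordan}. Since the grading is not of type I, $h$ has order $2$. Put
\[
R_g=\sks(V_g,*)\oplus\sym(V_{gh},*).
\]
Then $R=\bigoplus_{g\in G}R_g$, and $R_g$ is spanned by the elements $x\in V_{gh^i}$ with $x^*=-(-1)^ix$, where $i$ is taken modulo $2$. Let $x\in V_{ah^i}$ and $y\in V_{bh^j}$ be such elements of $R_a$ and $R_b$. Then $[x,y]\in V_{abh^{i+j}}$ and $x\circ y\in V_{abh^{i+j+1}}$, and $*$ multiplies them by $-(-1)^{i+j}$ and $-(-1)^{i+j+1}$, respectively. Both lie in $R_{ab}$, so $R_aR_b\subset R_{ab}$. Finally, $V_g=\sks(R_g,*)\oplus\sym(R_{gh},*)$. Intersecting with $L$, which contains all skew elements, we obtain the formulas in II.

(b) Consider a grading that is not of type I, and keep the notation of the proof of Theorem \ref{main}. If $G$ has no elements of order $4$, then $h$ is not a square, so $\chi$ can be chosen with values $\pm1$. Then $\vphi$ is an involution and (a) applies.

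Now let $n$ be odd or $n\leq 6$, and apply the quoted theorem to the $\wb{G}$-grading and $\vphi$. There is $s\in P_r$ such that $ts$ is symmetric for every block $t$ of the first form. Indeed, for $r=0$ this is trivial. For $r=1$ we have $m\leq 3$, and each block rules out only one of the four choices of $s$. Otherwise $n=4$, $r=2$, $m=1$, and we take $s=t$.

Choose $w=\diag(d_1,\ldots,d_m)\otimes s$ so that $w^T\Phi w=\Phi$ and $\Phi w$ is symmetric. This is possible: a block of the first form only prescribes a value $\pm1$ for $d_i^2$, and a block of the second form prescribes a value $\pm1$ for $d_id_{i+1}$ and a value $\pm\lambda$ for $d_{i+1}/d_i$. Then
\[
x^*=w^{-1}\vphi(x)w=(\Phi w)^{-1}x^T(\Phi w)
\]
is an involution. Conjugation by $w$ multiplies each $E_{ij}\otimes t$ by a scalar, so it preserves each $R_{\bar g}$, and it commutes with $\vphi$. Hence $*$ preserves each $L_g$, and (a) applies again.

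(c) Let $n=2m$, $R=M_m(F)\otimes M_2(F)$, and
\[
\vphi(x)=\Phi^{-1}x^T\Phi,\qquad\Phi=\diag(q_1,q_2,q_3,q_4,q_1,\ldots,q_1).
\]
Let $U$ be the set of matrices $u=\diag(d_1,\ldots,d_m)\otimes q_j$ with $u^T\Phi u=\Phi$. For each $j$, this condition just prescribes a value $\pm1$ for each $d_i^2$. So $U$ is finite, every $j$ occurs, and the elements of $U$ satisfy $u^4=I$ and commute up to sign. Also $\vphi^4=\mathrm{id}$, since $\Phi^{-1}\Phi^T$ is diagonal with entries $\pm1$. Thus $-\vphi$ and the conjugations by elements of $U$ generate a finite abelian $2$-group $A$ of automorphisms of $L$. Its joint eigenspaces form a grading on $L$ by the character group $G$ of $A$.

Suppose this grading has type I. The map $-\vphi$ acts on $L_g$ by a scalar that is multiplicative in $g$, so its restriction to $L$ extends to an automorphism of $R$. Then $x$ and $-x$ have the same characteristic polynomial for all $x\in L$, which is false for $x=I-nE_{11}$.

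Suppose it has type II. Then some involution $x^*=\Psi^{-1}x^T\Psi$, where $\Psi^T=\pm\Psi$, preserves all $L_g$ and hence commutes with $A$. We have $x^*=w^{-1}\vphi(x)w$ for $w=\Phi^{-1}\Psi$, so conjugation by $w$ commutes with $A$, too. Therefore
\[
u^{-1}wu=c_uw\qquad\mbox{for all }u\in U,\mbox{ with }c_u\in F^\times.
\]
First take $u=\diag(1,\ldots,-1,\ldots,1)\otimes q_1$, with a single $-1$. It is similar to $c_uu$, and its two eigenvalues have different multiplicities, so $c_u=1$. Letting the position of $-1$ vary, we get $w=\diag(w_1,\ldots,w_m)$ with $w_i\in M_2(F)$. For arbitrary $u\in U$ we now have $q_j^{-1}w_iq_j=c_uw_i$, with $c_u$ independent of $i$. Hence all $w_i$ are nonzero multiples of one and the same $q_k$. The first four blocks of $\Psi=\Phi w$ are then nonzero multiples of $q_1,q_2,q_3,q_4$ in some order. Three of them are symmetric and one is skew, contradicting $\Psi^T=\pm\Psi$.
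\end{proof}

\begin{thebibliography}{99}

\bibitem{BB}
Bahturin, Y.; M. Bre\v{s}ar. {\it Lie gradings on associative algebras}, J. Algebra, {\bf 321} (2009), 264--283.

\bibitem{BBK}
Bahturin, Y.; M. Bre\v{s}ar; M. Kochetov. {\it Group gradings on finitary simple Lie algebras}, Internat. J. Algebra Comput., {\bf 22} (2012); arXiv:1106.2638.

\bibitem{BK}
Bahturin, Y.; M. Kochetov. {\it Classification of group gradings on simple Lie algebras of types A, B, C and D}, J. Algebra, {\bf 324} (2010), 2971--2989. Numbering as in arXiv:0908.0906.

\bibitem{BKM}
Bahturin, Y.; M. Kochetov; S. Montgomery. {\it Group gradings on simple Lie algebras of type A in positive characteristic}, arXiv:0706.1045. See also {\it Group gradings on simple Lie algebras in positive characteristic}, Proc. Amer. Math. Soc., {\bf 137} (2009), 1245--1254.

\bibitem{BSZ}
Bahturin, Y.; S. Sehgal; M. Zaicev. {\it Group gradings on associative algebras}, J. Algebra, {\bf 241} (2001), 677--698.

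\bibitem{BZA}
Bahturin, Y.; M. Zaicev. {\it Group gradings on simple Lie algebras of type ``A''}, J. Lie Theory, {\bf 16} (2006), 719--742.

\bibitem{BO}
Benkart, G.; J. M. Osborn. {\it Flexible Lie-admissible algebras}, J. Algebra, {\bf 71} (1981), 11--31.

\bibitem{Eld}
Elduque, A. {\it Fine gradings on simple classical Lie algebras}, J. Algebra, {\bf 324} (2010), 3532--3571; arXiv:0906.0655.

\bibitem{EK}
Elduque, A.; M. Kochetov. {\it Gradings on simple Lie algebras}. Mathematical Surveys and Monographs, 189. American Mathematical Society, Providence, RI, 2013.

\bibitem{OM}
Okubo, S.; H. C. Myung. {\it Adjoint operators in Lie algebras and the classification of simple flexible Lie-admissible algebras}, Trans. Amer. Math. Soc., {\bf 264} (1981), 459--472.

\bibitem{PRV}
Parthasarathy, K. R.; R. Ranga Rao; V. S. Varadarajan. {\it Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. (2), {\bf 85} (1967), 383--429.

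\end{thebibliography}

\end{document}
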